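# Weak Fano threefolds with a standard conic bundle structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every Picard rank, the numerical types of weak Fano standard conic bundles $X\to B$ with non-empty discriminant $\Delta$ whose anticanonical model is terminal and anticanonically embedded. The base $B$ is a del Pezzo surface on which $\Delta$ has no 4-secant line and no 6-secant conic. The degree $(-K_X)^3$ is at most $6K_B^2+2K_B\cdot\Delta-6$, or two more if $2K_B+\Delta$ is effective. Apart from one congruence, every even degree from 4 to this bound occurs.

Over $\mathbb P^2$ we remove the embedding hypothesis. Exactly 42 types exist, and we determine their Sarkisov links. This decides every case with a non-empty discriminant in the classification of Jahnke, Peternell and Radloff for small anticanonical morphisms, and adds thirteen types of flops between two conic bundles.

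## 1. Introduction

We work over $\mathbb C$. A smooth projective threefold $X$ is *weak Fano* if $-K_X$ is nef and big. Let $\psi\colon X\to\bar X$ be the morphism onto its anticanonical model. We call $X$ *small* if $\psi$ contracts no divisor; this includes Fano threefolds. We call $X$ *principal* if it is small and $-K_{\bar X}$ is very ample.

A *standard conic bundle* is a Mori extremal contraction $\pi\colon X\to B$ from a smooth projective threefold onto a surface. **We always assume that its discriminant curve $\Delta$ is non-empty.** Its *type* is the triple $(B,\delta,k)$, where $\delta=[\Delta]\in\operatorname{Pic}B$ and $k=(-K_X)^3$. Two types with the same $k$ are identified if an isometry of the Picard lattices respects the canonical classes and the classes $\delta$.

On a del Pezzo surface, a *line* is a $(-1)$-curve and a *conic* is a smooth rational curve of self-intersection 0. Our main result is the following.

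**Theorem A.** *The type $(B,\delta,k)$ of a principal weak Fano standard conic bundle satisfies:*

1. *$B$ is a del Pezzo surface, $\delta$ is nef and non-zero, and $\delta\cdot(\delta+K_B)\ge0$;*
2. *$\delta\cdot e\le3$ for every line $e$, and $\delta\cdot f\le5$ for every conic $f$;*
3. *$k$ is even, $k\equiv2\pmod4$ if $\delta=-K_B$, and*
$$4\le k\le 6K_B^2+2K_B\cdot\delta-6+2\varepsilon,$$
*where $\varepsilon=1$ if $|2K_B+\delta|\ne\emptyset$ and $\varepsilon=0$ otherwise.*

*Conversely, every triple satisfying (1)–(3) is the type of a principal weak Fano standard conic bundle with smooth discriminant.*

In particular these threefolds have Picard rank at most 8, and this is sharp (Corollary 3.9). In Picard rank two we can treat all small threefolds.

**Theorem B.** *A small weak Fano standard conic bundle over $\mathbb P^2$ with discriminant of degree $d>0$ and $(-K_X)^3=k$ exists if and only if $(d,k)$ is one of the following 42 pairs:*

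| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $k$ | $2,6,10,\dots,30$ | $2,4,\dots,24$ | $2,4,\dots,18$ | $2,4,\dots,14$ | $2,4,6,8$ | $2,6$ |

*The other extremal contraction of the associated Sarkisov link is the one given in Table 2.*

Weak Fano threefolds of Picard rank two were classified numerically in [JPR05], [JPR11], [Tak22] and [CM13]. The harder question is which numerical solutions exist. For del Pezzo fibrations it was treated by Takeuchi [Tak22] and Fukuoka [Fuk17], [Fuk19]. For two divisorial contractions, see [CM26] and its references.

For conic bundles, the introduction of [JPR11] names the obstacle: one can write down candidate rank three bundles, but it is difficult to find quadratic forms on them with smooth zero locus. Individual cases have been constructed, for instance in [BL12] and [Fuk17], and septic discriminants were studied in [BCZ04]. Our starting point is the paper of Schnattinger [Sch25], who obtained the open cases $(d,k)=(3,10)$ and $(5,8)$ by blowing up curves on a quadric.

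Theorem B decides all these cases. It also corrects the numerical list. Proposition 4.4 and §A.5 of the arXiv version of [JPR11] assert that two conic bundles joined by a flop have empty discriminants. Table 2 contains thirteen types of such flops with non-empty discriminant. At least one of them, $(5,14)$, is known from the classification of one-nodal Fano threefolds [KP23]. In higher Picard rank, the closest earlier result we know is the classification of Fano conic bundles by Mori and Mukai [MM81], [MM83].

Our results concern numerical types, and we do not count deformation families. We do not treat $\mathbb P^1$-bundles or divisorial anticanonical morphisms.

To avoid the obstacle above, we write down quadratic forms only where Bertini's theorem applies, and then lower the degree geometrically. The main operation blows up one line of a singular fibre, contracts the other line to a node, and smooths the node. It preserves the base and the discriminant class, and lowers $k$ by 4. The smoothing argument follows Friedman [Fri86] and Namikawa [Nam97]. As in [Sch25], positivity is checked on a K3 surface with known Picard lattice. We obtain this surface from the deformation theory of [Bea04] and [CHNP13].

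Section 2 collects preliminaries. Section 3 proves Theorem A: necessity in §3.1 and existence in §§3.2–3.5. Section 4 establishes the list of Theorem B, and Section 5 determines the links.

## 2. Conic bundles and their anticanonical K3 surfaces

### 2.1. Invariants of a standard conic bundle

Let $\pi\colon X\to B$ be a standard conic bundle over a rational surface. We use the following classical facts ([Mor82], [Bea77], [Pro18, §3]).

- The surface $B$ is smooth, and $E=\pi_*\mathcal O_X(-K_X)$ is locally free of rank 3. The threefold $X\subset\mathbb P(E)$ is defined by a quadratic form $q\in H^0(S^2E(N))$ for some divisor $N$.
- The curve $\Delta$ is nodal, and $q$ has corank 2 exactly at its nodes. Each smooth rational component of $\Delta$ meets the rest of $\Delta$ in at least two points.
- We have $\operatorname{Pic}X=\mathbb ZK_X\oplus\pi^*\operatorname{Pic}B$. In particular $\pi$ has no rational section.
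- We have $h^{1,2}(X)=p_a(\Delta)-1$.

Write $K=K_B$ and $c=c_1(E)$. Adjunction gives $c+N+K=0$, and taking $\det q$ gives $\delta=2c+3N$. We therefore use the following notation for any triple $(B,\delta,k)$:
$$N=2K+\delta,\quad c=-3K-\delta,\quad M=-4K-\delta,$$
$$u=-K\cdot c,\quad \beta=2u-6,\quad w=M^2-2k.$$
The upper bound in Theorem A reads $k\le\beta+2\varepsilon$. Riemann–Roch on $X$ and on $B$ gives
$$k=2\chi(E)-6=\beta+2\chi(E^\vee).\tag{2.1}$$

The form $q$ defines an exact sequence
$$0\to E^\vee(K-N)\to E(K)\to\eta\to0.\tag{2.2}$$
If $\Delta$ is smooth, then $\eta$ is the 2-torsion line bundle of the double cover of $\Delta$ parametrizing the components of the singular fibres. This description also holds for conic bundles not known to be standard. When $\Delta$ is smooth and connected, such a bundle is standard exactly when $H^0(\eta)=0$.

**Lemma 2.1.** *We have $H^0(B,E(K))=0$, and hence $H^2(B,E^\vee)=0$.*

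*Proof.* A non-zero section $s$ cuts out a subscheme of length 2 on the generic conic. Up to sign, its discriminant is the value on $s$ of the adjoint form
$$\textstyle\bigwedge^2q\in H^0(S^2E^\vee(2c+2N))=H^0(S^2E^\vee(-2K)).$$
This value is a constant, hence a square. So the generic conic has a rational point, a contradiction. ∎

Let $\Lambda$ be $\operatorname{Pic}X$ with the form $(x,y)\mapsto-K_X\cdot x\cdot y$. Put $h=-K_X$ and $D^*=\pi^*D$. Since $\pi_*(K_X^2)=2c+N=M$, the products in $\Lambda$ are
$$h^2=k,\qquad h\cdot D^*=M\cdot D,\qquad (D^*)^2=2D^2.$$
Thus $\Lambda$ depends only on the type. The class $2h-M^*$ is orthogonal to $\pi^*\operatorname{Pic}B$ and has square $-2w$. So $\Lambda$ is non-degenerate if and only if $w\neq0$.

**Lemma 2.2.** *Assume $M^2>0$. Let $x=th-D^*\in\Lambda$ and $j=h\cdot x$. Then*
$$w\,(kt^2-2jt+x^2)\le2j^2-2kx^2.$$

*Proof.* The class $R=tM-2D$ on $B$ satisfies
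$$R^2=t^2w+2x^2,\qquad M\cdot R=tw+2j.\tag{2.3}$$
The claim is the Hodge index inequality $(M\cdot R)^2\ge M^2R^2$. ∎

### 2.2. Anticanonical K3 surfaces

On a weak Fano threefold $X$, a general $S\in|-K_X|$ is a smooth K3 surface [CHNP13, Thm. 4.7]. Since $H^1(X,nK_X)=0$ for all $n$, the section ring of $(S,h)$ is the quotient of the anticanonical ring by the equation of $S$. Hence base point freeness, generation in degree one, and generation of the ideal by quadrics all lift from $S$ to $X$.

The next result is due to Beauville [Bea04] for Fano threefolds, and to Corti, Haskins, Nordström and Pacini [CHNP13, §§5–6] in general. We recall the argument.

**Proposition 2.3.** *Let $X$ be weak Fano, and assume that $\psi$ contracts no divisor to a point. Then:*

1. *$\operatorname{Pic}X\to H^2(S,\mathbb Z)$ is a primitive embedding;*
2. *$H^2(X,T_X)=0$;*
3. *$(X,S)$ has arbitrarily small deformations $(X',S')$ with $\operatorname{Pic}S'=\operatorname{Pic}X'$.*

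*The assumption holds if $X$ is small, or if the form $-K_X\cdot x\cdot y$ is non-degenerate.*

*Proof.* A divisor contracted to a point lies in the radical of this form, which gives the last statement.

The variety $X\setminus S$ is proper and semismall over an affine variety. It therefore has the homotopy type of a complex of dimension at most 3 [GM88, II.1.1*]. This gives (1).

Consider $0\to\Omega_X^2\to T_X(-\log S)\to T_S\to0$. The connecting map $H^1(T_S)\to H^2(\Omega_X^2)$ is the transpose of the restriction $H^{1,1}(X)\to H^{1,1}(S)$, so it is surjective. Thus $H^2(T_X(-\log S))=0$, and (2) follows because $H^2(S,h)=0$. Moreover, the smooth deformation space of $(X,S)$ maps submersively onto the space of deformations of $S$ preserving $\operatorname{Pic}X$. A very general point gives (3). ∎

Small deformations preserve being weak Fano and being small. They also preserve a standard conic bundle structure [KM92, 11.4], its type, and smoothness of $\Delta$.

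**Theorem 2.4** (Saint-Donat [SD74]). *Let $h$ be a primitive nef and big class on a K3 surface $S$.*

1. *If $|h|$ has base points, then $S$ has an elliptic pencil $|x|$ with a section and with $h\cdot x=1$.*
2. *Suppose $|h|$ is free and $h^2\ge4$. If it is not birational, there is a class $x$ with $x^2=0$ and $h\cdot x=2$. If it is birational, the section ring is generated in degree one.*
3. *Suppose $h$ is very ample, $h^2\ge8$, and no class $x$ has $x^2=0$ and $h\cdot x=3$. Then the ideal of $S$ is generated by quadrics.*

## 3. Conic bundles over a del Pezzo surface

Call a triple *admissible* if it satisfies conditions (1)–(3) of Theorem A.

### 3.1. Bounding the anticanonical degree

**Proposition 3.1.** *Let $X\to B$ be a small weak Fano standard conic bundle.*

1. *Condition (1) of Theorem A holds, and $M$ is ample.*
2. *If $E$ is generically generated by global sections, then $k\le\beta+2\varepsilon$.*
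3. *If $\delta=-K$, then $k\equiv2\pmod4$.*

*If $X$ is principal, then its type is admissible.*

*Proof.* (1) Smallness gives $M\cdot\Gamma=K_X^2\cdot\pi^*\Gamma>0$ for every curve $\Gamma\subset B$. Proposition 2.3(1) and the Hodge index theorem give $w>0$. So $M^2>0$ and $M$ is ample.

Every component $\Gamma$ of $\Delta$ satisfies $(K+\delta)\cdot\Gamma\ge0$ by §2.1. Summing gives $\delta\cdot(\delta+K)\ge0$. Moreover $3\delta\cdot\Gamma=M\cdot\Gamma+4(K+\delta)\cdot\Gamma>0$, so $\delta$ is nef. Hence $-4K=M+\delta$ is ample.

(2) By (2.1) and Lemma 2.1, we have $k\le\beta+2s$ with $s=h^0(E^\vee)$. Every non-zero map $E\to\mathcal O_B$ is non-zero on some global section. Therefore $\mathcal O_B^s$ is a direct summand of $E$.

If $s\ge1$, the corresponding section of $\mathbb P(E)$ is not contained in $X$. Then $q$ restricts to a non-zero section of $N$, so $\varepsilon=1$. If $s\ge2$, then $X$ meets $\mathbb P(\mathcal O_B^2)=B\times\mathbb P^1$ in a surface on which $-K_X$ is pulled back from $\mathbb P^1$. This contradicts smallness. Hence $s\le\varepsilon$.

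(3) Here $N=K$, so (2.2) reads $0\to E^\vee\to E(K)\to\eta\to0$. We claim that $H^0(\eta)=0$. This is clear if $\Delta$ is smooth. Otherwise $\Delta$ is a cycle of rational curves. The sheaf $\eta$ is torsion-free of rank one, is self-dual with values in $\omega_\Delta$, and is not locally free at any node. So it is the direct image of a theta characteristic on the normalization, which has no sections.

We now use a parity argument in the style of [Mum71]. The pairing
$$H^1(E^\vee)\times H^1(E^\vee)\to H^2(B,K)$$
induced by $q$ is skew-symmetric. It is non-degenerate because $H^0(\eta)=0$. So $h^1(E^\vee)$ is even. Lemma 2.1 and the exact sequence give $h^0(E^\vee)=h^2(E^\vee)=0$. Since $\beta=4K^2-6$, the congruence follows from (2.1).

Finally, let $X$ be principal. A general fibre is embedded by $|-K_X|$ as a conic, so (2) applies. Very ampleness gives $k\ge4$. For a line $e$ we have $4-\delta\cdot e=M\cdot e\ge1$. For a general conic $f$ in its pencil, $\pi^{-1}(f)$ is a del Pezzo surface of degree $8-\delta\cdot f$ with birational anticanonical map. So this degree is at least 3. ∎

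### 3.2. Very ampleness on a general deformation

**Lemma 3.2.** *For an admissible triple, $c$ is nef, $u\ge4$, $c^2\ge2$ and $w\ge7$.*

*Proof.* The inequality $4\le k\le2u-4$ gives $u\ge4$. We have $c\cdot e\ge0$ for lines and $c\cdot f\ge1$ for conics, so $c$ is nef. It is big, because a non-zero nef class of square zero is a multiple of a conic. Thus $\chi(-c)=h^2(-c)\ge0$, that is, $c\cdot(c+K)\ge-2$. In particular $c^2\ge u-2\ge2$.

In terms of $N$, the inequalities $c\cdot(c+K)\ge-2$ and $\delta\cdot(\delta+K)\ge0$ read
$$N^2+N\cdot K\ge-2,\qquad N^2-3N\cdot K+2K^2\ge0.$$
They give $4N^2\ge-6-2K^2$. Hence $N^2\ge-5$ if $K^2\le8$, while $N^2\ge0$ on $\mathbb P^2$. If $\varepsilon=1$, then $N=0$ or $N\cdot K\le-1$, so $N^2\ge-1$. Since $M^2=N^2+4u$, we obtain
$$w\ge N^2+12-4\varepsilon\ge7.\qquad∎$$

**Proposition 3.3.** *A weak Fano standard conic bundle of admissible type has arbitrarily small deformations that are principal. If $k\ge10$ and $\delta\cdot f\le4$ for all conics $f$, we may also arrange that $\bar X$ is cut out by quadrics.*

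*Proof.* Since $w\ne0$, we may assume $\operatorname{Pic}S=\Lambda$ by Proposition 2.3. We compute in $\Lambda$ using the del Pezzo surface $B$ of the triple. On it, $M=c-K$ is ample.

*Step 1: no class $x=th-D^*$ has $x^2=-2$ and $h\cdot x=0$.* If $t=0$, then $D^2=-1$. So $D$ or $-D$ is effective by Riemann–Roch, contradicting $M\cdot D=0$.

If $t\ne0$, Lemma 2.2 gives $7(kt^2-2)\le4k$. Hence $k=4$ and, up to sign, $t=1$. Then $D^2=1$ and
$$c\cdot D-K\cdot D=M\cdot D=4.$$
Both $c\cdot D$ and $-K\cdot D$ are positive, and the latter is odd. If $-K\cdot D=3$, then $c\cdot D=1$, which contradicts $c^2\ge2$ by the Hodge index theorem. If $-K\cdot D=1$, the same theorem gives $D=-K$, and then $c\cdot D=u\ge4$ is too large.

*Step 2: isotropic classes.* Let $x^2=0$ and $h\cdot x=j$, where either $j\in\{1,2\}$, or $j=3$ and $k\ge10$. Lemma 2.2 gives $wt(kt-2j)\le2j^2$. As $w\ge7$, either $t=0$ or $(k,j,t)=(4,2,1)$. In the second case replace $x$ by $h-x$.

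We obtain a class $D$ on $B$ with $D^2=0$ and $M\cdot D=j$. Riemann–Roch gives $h^0(D)\ge2$. The moving part of $|D|$ has square zero, since otherwise $M^2\le9$, whereas $M^2=w+2k\ge15$. So some conic $f$ satisfies $8-\delta\cdot f=M\cdot f\le j$. This is impossible for $j\le2$, and for $j=3$ under the additional hypothesis.

By Step 1, $h$ is ample on $S$. Thus $\psi$ contracts no divisor to a curve, and we already know that it contracts none to a point. Step 2 and Theorem 2.4 give the remaining assertions. ∎

Call a triple *realized* if it is the type of a weak Fano standard conic bundle with smooth discriminant. By Proposition 3.3, it remains to realize all admissible triples. For these triples, a smooth discriminant is connected of positive genus.

### 3.3. Lowering the anticanonical degree

**Proposition 3.4.** *Let $X\to B$ be principal of type $(B,\delta,k)$, with $\Delta$ smooth. Let $\tilde B$ denote a blowup of $B$ at one point, with exceptional curve $e$. The following triples are realized whenever their last entry is positive:*

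1. *$(\tilde B,\delta-e,k-4)$;*
2. *$(B,\delta,k-4)$;*
3. *$(\tilde B,\delta,k-6)$ and $(\tilde B,\delta,k-8)$, if $\bar X$ is cut out by quadrics.*

*Proof.* The finitely many curves contracted by $\psi$ are rational, so none of them dominates $\Delta$. Hence they miss the fibre $l\cup l'$ over a general point $p\in\Delta$. They also miss a general smooth fibre.

(1) Let $Z$ be the blowup of $X$ along $l$. The line $\psi(l)$ is cut out by hyperplanes, and $\psi$ is an isomorphism over a neighbourhood of it. So $|-K_Z|$ is free, and $(-K_Z)^3=k-4$.

The only $K_Z$-trivial curve contracted by $Z\to B$ is the strict transform of $l'$. Its normal bundle is $\mathcal O(-1)^2$. Flopping it gives a standard conic bundle $Z^+\to\operatorname{Bl}_pB$; this is Sarkisov's link of type I ([Sar80], see also [PS26, §6.5]). The discriminant is the strict transform of $\Delta$, and $Z^+$ is weak Fano because $Z$ is.

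(2) Keep the same $Z$, and let $\nu\colon Z\to X_0$ be the contraction of $l'$ over $B$. The threefold $X_0$ is projective with one node. The divisor $-K_{X_0}$ is free and big, and is ample over $B$.

The form $-K_Z\cdot x\cdot y$ is preserved by the flop. Passing from $X$ to $Z^+$ lowers $M^2$ by 9 and $k$ by 4, so $Z^+$ has invariant $w-1>0$. Proposition 2.3 therefore gives $H^2(Z,T_Z)=0$.

We have $\nu_*T_Z=T_{X_0}$. The theorem on formal functions gives $R^1\nu_*T_Z=0$, since $T_Z|_{l'}=\mathcal O(2)\oplus\mathcal O(-1)^2$ and the conormal bundle is $\mathcal O(1)^2$. Hence $H^2(X_0,T_{X_0})=0$. It follows that the deformations of $X_0$ are unobstructed and surject onto those of the node. Choose a smoothing $\mathcal X$ over a disc, with fibres $X_t$.

Since $H^2(\mathcal O_{X_0})=H^1(-K_{X_0})=0$, the threefold $X_t$ is projective and weak Fano for small $t\ne0$. The derived direct image of $\mathcal O_{X_0}$ on $B$ is $\mathcal O_B$. So the morphism to $B$ extends to a morphism $\mathcal X\to\mathcal B$ onto a deformation of $B$ [KM92, 11.4]. The anticanonical class remains relatively ample. As $l'$ is non-zero in homology,
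$$b_2(X_t)=b_2(Z)-1=b_2(B)+1.$$
Thus $X_t\to B_t$ is extremal, hence a conic bundle [Mor82], of degree $k-4$.

Over $\mathcal B\setminus\{p\}$ the family is a flat conic bundle. The closure of its discriminant is a Cartier divisor on the smooth threefold $\mathcal B$, and it restricts to $\Delta$ on $B$. So the discriminant of $X_t$ is smooth of class $\delta$.

(3) A general point $x\in\bar X$ lies on no line, because a covering family of rational curves has anticanonical degree at least 2. In particular $\bar X$ does not contain the plane spanned by a general fibre $\gamma$. As $\bar X$ is cut out by quadrics, this plane meets it exactly in $\gamma$, scheme-theoretically. Hence $\operatorname{Bl}_\gamma X=X\times_B\tilde B$ has free anticanonical system, of degree $k-6$.

Similarly, the embedded tangent space at $x$ meets $\bar X$ in a cone with vertex $x$, hence only in $x$. So the anticanonical base locus of $\operatorname{Bl}_xX$ lies in the exceptional plane, where the anticanonical class is ample. This class is therefore nef, of degree $k-8$.

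Flop the strict transform of the fibre through $x$. Locally over $B$ we have $X\simeq\mathbb P^1\times B$, and the flop is $\mathbb P(\mathcal O\oplus\mathcal O(e))$ over $\tilde B$. This gives the required conic bundle. ∎

On $\mathbb F_n$ with $n\in\{0,1\}$, let $f$ be a fibre of the ruling and $e$ a minimal section. We write a class $D$ as $(D\cdot f,D\cdot e)$. Thus $f=(0,1)$ and $-K=(2,2-n)$.

**Lemma 3.5.** *Let $X\to B=\mathbb F_n$ realize an admissible triple with $\delta\cdot f=3$, $g(\Delta)\ge2$ and $k\ge6$. Suppose $E=\mathcal O(1,0)\otimes V$, with $V$ pulled back from $\mathbb P^1$. Then $(B,\delta,k-2)$ is realized.*

*Proof.* The divisor $X\subset B\times_{\mathbb P^1}\mathbb P(V)$ has degree 1 on the fibres of the projection to $\mathbb P(V)$. So $X$ is the blowup of $\mathbb P(V)$ along the zero scheme $C$ of a section of a rank two bundle. Since $X$ is smooth with $\rho(X)=3$, the scheme $C$ is a smooth connected curve. It meets every fibre of $\mathbb P(V)\to\mathbb P^1$, and $g(C)=h^{1,2}(X)=g(\Delta)-1\ge1$.

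The fibres $\sigma$ of the exceptional divisor satisfy $-K_X\cdot\sigma=1$ and $\pi_*\sigma=f$. This ruled surface persists under small deformations [Kod63], so we may assume that $X$ is principal. No rational curve dominates $C$. Hence a general $\sigma$ misses the curves contracted by $\psi$. As before, $Z=\operatorname{Bl}_\sigma X$ has free anticanonical system, of degree $k-4$.

The surface $T=\pi^{-1}(\pi(\sigma))$ is smooth with $K_T^2=5$, and $\sigma$ is a section of square $-1$ of its conic bundle. Let $\tilde T\simeq T$ be its strict transform. The three lines in singular fibres that meet $\sigma$ acquire normal bundle $\mathcal O(-1)^2$ in $Z$.

Flopping these lines over $B$ turns $\tilde T$ into a ruled surface whose normal bundle has degree $-1$ on the rulings. Contract it to a smooth rational curve $\sigma'$. This is Sarkisov's elementary transformation [Sar80], and it gives a standard conic bundle $X'\to B$ with the same discriminant. We compute
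$$-K_{X'}\cdot\sigma'+2=K_Z^2\cdot\tilde T=(-K_T-\sigma)^2=2.$$
The base locus of $|-K_{X'}|$ lies in $\sigma'$, and $K_{X'}\cdot\sigma'=0$. So $-K_{X'}$ is nef, of degree $(k-4)+2$. ∎

### 3.4. Conic bundles given by general quadratic forms

**Lemma 3.6.** *Let $(B,\delta)$ satisfy condition (1) of Theorem A. Let $E$ be a rank three bundle with $c_1(E)=c$ and $\chi(E)>3$. Suppose that $E$ and $S^2E(N)$ are globally generated, and that $H^0(E(K))=H^1(E(N))=0$. Then $(B,\delta,2\chi(E)-6)$ is realized.*

*Proof.* Symmetric matrices of corank at least 2 form a locus of codimension 3. By Bertini's theorem, a general $q$ therefore defines a smooth conic bundle $X\subset\mathbb P(E)$ with smooth discriminant. The discriminant is connected because $\delta$ is nef and big.

In (2.2), the group $H^1(E^\vee(K-N))$ is dual to $H^1(E(N))=0$. So $H^0(\eta)=0$, and the conic bundle is standard. Finally, $-K_X$ is the tautological class, hence nef. Its degree is given by (2.1). ∎

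**Proposition 3.7.** *Every admissible triple with $N$ nef is realized.*

*Proof.* We have $K^2=u-K\cdot N\ge4$. So nef line bundles on $B$ are globally generated and have no higher cohomology. Choose a smooth connected curve $\Gamma\in|c|$. Its genus is 0 or 1, since $2g(\Gamma)-2=-c\cdot N\le0$.

Let $\mathcal L$ be a line bundle on $\Gamma$ with $\chi(\mathcal L)=u-k/2\ge2$. Then $\mathcal A=\mathcal O_\Gamma(c)\otimes\mathcal L^{-1}$ has $\chi(\mathcal A)=k/2\ge2$. Both bundles are globally generated and non-special.

Following [Laz86], define $E^\vee$ as the kernel of a surjection $\mathcal O_B^3\to\mathcal L$. Dualizing gives
$$0\to\mathcal O_B^3\to E\to\mathcal A\to0.$$
Hence $c_1(E)=c$ and $\chi(E)=3+k/2$. The bundles $E$ and $S^2E(N)$ are globally generated, and $H^1(E(N))=0$. Moreover $H^0(E(K))\subset H^0(\omega_\Gamma\otimes\mathcal L^{-1})=0$. Apply Lemma 3.6. ∎

**Proposition 3.8.** *Every admissible triple with $\delta\cdot e\ge2$ for all lines $e$ is realized.*

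*Proof.* We may assume that $N$ is not nef. Since $N$ is non-negative on lines, it is negative on an extremal ray of fibre type. So $B$ is $\mathbb P^2$, $\mathbb F_0$ or $\mathbb F_1$, and $\varepsilon=0$. Up to exchanging the rulings of $\mathbb F_0$, conditions (1) and (2) leave exactly the classes $\delta$ in Table 1.

By Propositions 3.3 and 3.4(2), it suffices to realize $k=\beta$ and, when $\delta\ne-K$, also $k=\beta-2$.

**Table 1.** Classes $A_i$ defining $G=\bigoplus\mathcal O(A_i)$.

| $B$ | $\delta$ | $\beta$ | $k=\beta$ | $k=\beta-2$ |
|---|---|---|---|---|
| $\mathbb P^2$ | 3 | 30 | 2, 2, 2 | not admissible |
| | 4 | 24 | 2, 2, 1 | 2, 1, 1, 1 |
| | 5 | 18 | 2, 1, 1 | 1, 1, 1, 1 |
| $\mathbb F_0$ | (2,2) | 26 | (2,1), (1,2), (1,1) | not admissible |
| | (2,4) | 18 | (2,1), (1,1), (1,0) | (1,1), (1,1), (1,0), (1,0) |
| | (2,5) | 14 | (2,1), (1,0), (1,0) | (1,1), (1,0), (1,0), (1,0) |
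| | (3,2) | 22 | (1,2), (1,1), (1,1) | Lemma 3.5 |
| | (3,3) | 18 | (1,1), (1,1), (1,1) | Lemma 3.5 |
| | (3,4) | 14 | (1,1), (1,1), (1,0) | Lemma 3.5 |
| | (3,5) | 10 | (1,1), (1,0), (1,0) | Lemma 3.5 |
| $\mathbb F_1$ | (2,2) | 22 | (2,0), (1,1), (1,0) | (1,1), (1,0), (1,0), (1,0) |
| | (2,3) | 18 | (2,0), (1,0), (1,0) | (1,0), (1,0), (1,0), (1,0) |
| | (3,2) | 16 | (1,1), (1,0), (1,0) | Lemma 3.5 |
| | (3,3) | 12 | (1,0), (1,0), (1,0) | Lemma 3.5 |

If $G$ has rank 3, put $E=G$. If it has rank 4, put $E=G/\mathcal O_B$, using a general section, which vanishes nowhere.

In every entry $\sum A_i=c$, and all the classes $A_i$ and $A_i+A_j+N$ are nef. So $E$ and $S^2E(N)$ are globally generated. We also have $H^0(A_i+K)=0$ and $H^1(A_i+N)=0$. The second vanishing holds on $\mathbb F_n$ because $A_i+N$ is nef or has degree $-1$ on a ruling. In the rank 4 entries both vanishings pass to $E$, since $H^1(K)=0$ and $h^2(N)=h^0(-K-\delta)=0$.

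Lemma 3.6 now gives the stated degrees. The remaining entries follow by applying Lemma 3.5 to the example with $k=\beta$. ∎

### 3.5. Existence of all admissible types

*Proof of Theorem A.* Necessity is Proposition 3.1. By Proposition 3.3, it remains to realize every admissible triple. We use induction on $\rho(B)$.

By Proposition 3.8, we may assume that some line $e$ has $\delta\cdot e=i\in\{0,1\}$. Let $\sigma\colon B\to B'$ contract $e$, and put $\delta'=\sigma_*\delta$. Then $\delta'$ is nef and non-zero, with the same arithmetic genus as $\delta$. Lines and conics on $B'$ pull back to classes of lines and conics on $B$. So $(B',\delta')$ satisfies conditions (1) and (2). Moreover
$$N=\sigma^*N'+(2-i)e,\qquad\varepsilon'=\varepsilon,\qquad\beta'=\beta+6-2i.$$

If $i=1$, then $(B',\delta',k+4)$ is admissible, because $\delta'=-K_{B'}$ is equivalent to $\delta=-K_B$. We conclude by induction and Propositions 3.3 and 3.4(1).

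If $i=0$, then $(B',\delta',k+6)$ is admissible unless $\delta'=-K_{B'}$ and $k\equiv2\pmod4$. In that case $\beta'\equiv2\pmod4$ and $\varepsilon'=0$, so $(B',\delta',k+8)$ is admissible. For every conic $f$ on $B'$, the class $\sigma^*f-e$ is a line, and hence $\delta'\cdot f\le3$. By induction and Proposition 3.3, the triple on $B'$ has a principal realization cut out by quadrics. We conclude by Proposition 3.4(3). ∎

**Corollary 3.9.** *A principal weak Fano standard conic bundle has $\rho(X)\le8$, and equality occurs.*

*Proof.* The class $K+\delta$ is effective by Riemann–Roch, so $4\le u\le2K^2$. If $K^2=2$, then $\delta=-K$, which gives $k\le2$. Hence $K^2\ge3$. On a cubic surface $B$, the triple $(B,-K,6)$ is admissible. ∎

## 4. Conic bundles over the projective plane

Let $B=\mathbb P^2$, let $L$ be the pullback of a line, and put $m=12-d$. Then $\Lambda=\mathbb Zh\oplus\mathbb ZL$, and
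$$h\cdot L=m,\qquad L^2=2,\qquad w=m^2-2k,\qquad\beta=48-6d.$$
We have $\varepsilon=1$ exactly when $d\ge6$.

**Lemma 4.1.** *Let $X\to\mathbb P^2$ be small, with $\operatorname{Pic}S=\Lambda$. Then $|-K_X|$ is free. Moreover, $E$ is generically generated unless $(d,k)=(8,6)$.*

*Proof.* First, $w\ne1$. Otherwise $\Lambda$ is the unimodular hyperbolic plane, and $L$ has degree 1 on an elliptic curve in $S$. This is impossible because $|L|$ is free. Theorem 2.4(1) now shows that $|-K_X|$ is free.

Suppose that $E$ is not generically generated. Then $|-K_X|$ maps a general fibre two-to-one onto a line. The anticanonical map has degree at most 2, so its degree is 2 and its involution $\tau$ preserves the general fibre. Since $X$ is small, $\tau$ is an isomorphism in codimension one. It fixes $K_X$ and $L$, so it is an automorphism.

The restriction of $\tau$ to $S$ is the covering involution of $S\to\mathbb P^2$. Hence the non-zero class $h+\tau^*h-mL=2h-mL$ is supported on curves contracted by $S\to\mathbb P^2$. Such a curve $x=th-D^*$ has $x^2=-2$ and $x\cdot L=0$. In (2.3) we then have $R=0$, so $t^2w=4$. Thus $w=4$ and $m^2=2k+4$.

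In particular $k\ge6$. By Theorem 2.4(2) there is an isotropic class of degree 2. Its coefficient $t$ is non-zero because $L^2=2$. Lemma 2.2 gives $4t(kt-4)\le8$. So $k=6$ and $m=4$. ∎

**Proposition 4.2.** *The pairs $(d,k)$ of small weak Fano standard conic bundles over $\mathbb P^2$ are exactly those of Theorem B.*

*Proof.* For necessity, we may assume $\operatorname{Pic}S=\Lambda$ by Proposition 2.3. Proposition 3.1 and Lemma 4.1 give $d\ge3$, the congruence for $d=3$, and
$$0<k\le48-6d+2\varepsilon\quad\text{or}\quad(d,k)=(8,6).$$
Since $k$ is even, this is the stated list.

The pair $(8,6)$ is given by the Fano double cover of $\mathbb P^1\times\mathbb P^2$ branched in bidegree $(2,4)$. All other pairs with $k\ge4$ exist by Theorem A.

For $3\le d\le7$, Proposition 3.4(2) realizes $(d,2)$ from $(d,6)$. For $d=8$, Lemma 3.6 realizes $(8,2)$ with $E=\mathcal O\oplus T_{\mathbb P^2}(-1)$.

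In these six cases $w=m^2-4\ge12$, so we may again assume $\operatorname{Pic}S=\Lambda$. A class $th-aL$ of square $-2$ orthogonal to $h$ would have $|t|=1$ by Lemma 2.2. Then $am=\pm2$, contradicting $m\ge4$. Hence $h$ is ample on $S$, and $X$ is small. ∎

## 5. Extremal contractions and Sarkisov links

Let $X\to\mathbb P^2$ be as in Theorem B. Let $X^+$ be its flop, or $X$ itself if it is Fano. The smooth weak Fano threefold $X^+$ has an extremal contraction $\phi\colon X^+\to Y$ completing the Sarkisov link. The flop preserves $\Lambda$ and $h^{1,2}=d(d-3)/2$.

### 5.1. The second extremal contraction

We denote the quadric threefold by $Q$. The symbol $V_n$ denotes a Fano threefold of Picard rank one, index 2 and degree $n$. The symbol $Y_n$ denotes one of index 1 and degree $n$. In Table 2:

- $Y(g,n)$ is the blowup of $Y$ along a smooth curve of genus $g$ and degree $n$;
- $\mathrm{dP}_n$ is a del Pezzo fibration of degree $n$;
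- "conic" is a conic bundle over $\mathbb P^2$ with discriminant of the same degree $d$;
- $E_{3/4}$ and $E_5$ are Mori's contractions of a quadric and of a plane to a singular point.

**Table 2.** The contraction $\phi$. A star marks the ten pairs in the list of Mori and Mukai.

| $k$ | $d=3$ | $d=4$ | $d=5$ | $d=6$ | $d=7$ | $d=8$ |
|---|---|---|---|---|---|---|
| 2 | conic | conic | conic | conic | conic | conic |
| 4 | | $Y_{22}(2,10)$ | $V_5(5,11)$ | conic | $Y_8(0,1)$ | |
| 6 | conic | $V_4(0,6)$ | $Y_{14}(0,3)$ | conic | $E_5$ | $\mathrm{dP}_2$ ★ |
| 8 | | conic | $Q(5,9)$ | $E_{3/4}$ | $\mathrm{dP}_3$ | |
| 10 | $Q(0,7)$ | $V_5(2,8)$ | $Y_{14}(0,1)$ | $\mathrm{dP}_4$ | | |
| 12 | | $Y_{18}(0,2)$ | $\mathrm{dP}_5$ | conic ★ | | |
| 14 | $Y_{22}(0,3)$ | $\mathrm{dP}_6$ | conic | $E_{3/4}$ ★ | | |
| 16 | | conic | $\mathbb P^3(5,7)$ ★ | | | |
| 18 | conic | $\mathbb P^3(2,6)$ | $V_3(0,1)$ ★ | | | |
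| 20 | | $Q(2,6)$ ★ | | | | |
| 22 | $Q(0,5)$ | $V_4(0,2)$ ★ | | | | |
| 24 | | $\mathrm{dP}_8$ ★ | | | | |
| 26 | $V_5(0,3)$ ★ | | | | | |
| 30 | $\mathbb P^1$-bundle ★ | | | | | |

**Proposition 5.1.** *If $(d,k)\ne(4,4)$, then $\phi$ is as in Table 2. If $(d,k)=(4,4)$, then $\phi$ is either as in Table 2 or a conic bundle defined by $4h-L$.*

*Proof.* Flops and extremal contractions extend to small deformations [KM92, §11]. So we may replace $X$ by a general one.

If $k=2$, then $\bar X$ is a double cover of $\mathbb P^3$ by Lemma 4.1. The part of $\operatorname{Pic}X$ fixed by the covering involution has rank one. The involution therefore exchanges the two sides of the link, and $\phi$ is a conic bundle with the same $d$.

For $k\ge4$ we use the numerical method of Takeuchi (see [IP99, §4.1]). Let $H$ be the pullback of the ample generator of $\operatorname{Pic}Y$, and let $\mu$ be the length of the ray. By [MM83], $h$ and $H$ span a sublattice of index $\mu$. Thus $H=\alpha h-\mu L$ for an integer $\alpha>0$. The products $y=h\cdot H>0$ and $z=H^2$ in $\Lambda$ satisfy
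$$y=\alpha k-\mu m,\qquad y^2-kz=\mu^2w.$$
We go through Mori's list of contractions.

*Contractions of a divisor to a point.* The exceptional class $\alpha'h-sL$, with $s\ge1$, has square $-2$. Its degree $j$ is 4, 2 or 1 for the types $E_2$, $E_{3/4}$ and $E_5$ respectively. Hence $j^2+2k=s^2w$ and $k$ divides $sm+j$. The solutions in our list are
$$(j;d,k)=(1;7,6),\ (2;6,8),\ (2;6,14),\ (4;4,12),\ (4;5,18).$$
The last two would give smooth Fano threefolds of Picard rank one and anticanonical degree 20 or 26. These do not exist.

*Fibrations with $\mu\ge2$.* A $\mathbb P^2$-bundle has $k=54$. A $\mathbb P^1$-bundle has $(y,z)=(12,2)$, which occurs only for $(3,30)$. A quadric fibration has $(y,z)=(8,0)$. This occurs for $(4,24)$ and for $(6,10)$, but in the latter case $H$ is not primitive.

*The remaining cases.* Here $\mu=1$, so
$$y=\alpha k-m,\qquad z=\alpha^2k-2\alpha m+2.$$
A del Pezzo fibration has $z=0$ and degree $y$. A conic bundle has $z=2$. Then $y=m$, so its discriminant has degree $d$.

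If $\phi$ blows up a curve of genus $g$ and degree $n$ on a Fano threefold $Y$ of index $r$, then
$$z=rH_Y^3\le22,\qquad n=rz-y>0,\qquad 2g-2=r^2z-2ry+k,$$
$$h^{1,2}(Y)+g=d(d-3)/2.$$
The Fano threefolds of Picard rank one have the following Hodge numbers [IP99]:

| $Y$ | $\mathbb P^3,\ Q$ | $V_1,\dots,V_5$ | $Y_2,Y_4,\dots,Y_{18},Y_{22}$ |
|---|---|---|---|
| $h^{1,2}$ | 0, 0 | 21, 10, 5, 2, 0 | 52, 30, 20, 14, 10, 7, 5, 3, 2, 0 |

For each pair $(d,k)$, at most two values of $\alpha$ give $y>0$ and $0\le z\le22$. Substituting these values, and including the solutions found above, leaves exactly the entry of Table 2, with one exception. For $(4,4)$, the value $\alpha=4$ gives a conic bundle and $\alpha=5$ gives $Y_{22}(2,10)$. ∎

### 5.2. The case $(d,k)=(4,4)$

To decide between the two solutions we count flopping curves.

**Proposition 5.2.** *If $(d,k)=(4,4)$, the strict transform of $4h-L$ on $X^+$ has cube $-12$. In particular it does not define a conic bundle.*

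*Proof.* By Proposition 3.3 we may assume that $X$ is principal. Let $\varphi\colon X\to\bar X\subset\mathbb P^4$ be the map onto the quartic.

A neighbourhood of each exceptional fibre has a small deformation in which this fibre splits into disjoint curves with normal bundle $\mathcal O(-1)^2$ ([Fri86], [Wil99, §2]). The contraction, its flop and the local map to $\mathbb C^4$ deform with it. Let $\gamma_1,\dots,\gamma_n$ be all the curves obtained in this way, and put $a_i=L\cdot\gamma_i\ge1$. We make three counts. In each, the local contributions are conserved under these deformations.

*Euler numbers.* We have $\chi_{\rm top}(X)=2$, while a smooth quartic has Euler number $-56$. Each $\gamma_i$ contributes 2 to the difference. Hence $n=29$.

*Degeneracy of the differential.* The degeneracy scheme of $T_X\to\varphi^*T_{\mathbb P^4}$ has the expected codimension 2. Its class is
$$c_2(\varphi^*T_{\mathbb P^4}-T_X)=6K_X^2-c_2(X).$$
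The deformed scheme is reduced along $\gamma_i$, as the local model $(x,y,z)\mapsto(x,y,xz,yz)$ shows. Since $c_2(X)\cdot L=6+d=10$, we get $\sum a_i=48-10=38$.

*Intersection of two surfaces.* Let $D,D'\in|L|$ be general. Their images have degree 8, so their intersection number in $\mathbb P^4$ is 64. The preimage of the diagonal in $D\times D'$ consists of the reduced conic $\gamma=D\cap D'$ and finitely many points over $\operatorname{Sing}\bar X$. The excess contribution of $\gamma$ is
$$\bigl(c_1(\mathbb P^4)-c_1(D)-c_1(D')+c_1(\gamma)\bigr)\cdot\gamma=10-2-2+2=8.$$
After the local deformation, we may take $D$ and $D'$ transversal to $\gamma_i$ at distinct points. Each of the $a_i$ branches of one image then meets each of the $a_i$ branches of the other transversally. Hence $\sum a_i^2=56$.

The three counts give
$$\sum(a_i-1)(a_i-2)=56-3\cdot38+2\cdot29=0.$$
So all $a_i$ lie in $\{1,2\}$. Twenty of them equal 1 and nine equal 2, whence $\sum a_i^3=92$.

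On $X$, the cube of $4h-L$ is $256-384+24=-104$. The flop formula $(F^+)^3=F^3-\sum(F\cdot\gamma_i)^3$ [Wil99, §2] gives the value $-104+92=-12$ on $X^+$. ∎

*Proof of Theorem B.* Combine Propositions 4.2, 5.1 and 5.2. ∎
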